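# The critical point of the ideal relativistic neutral Bose gas at large particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spinodal curve of $N$ free relativistic neutral bosons in a cubic box with hard walls, in the canonical ensemble. Park and Kim found a critical point numerically for $7616\le N\le10^5$. They asked whether it converges as $N\to\infty$, and whether the ultra-relativistic gas acquires a spinodal curve at some larger $N$. We answer both questions by proof. The ultra-relativistic gas is stable for every $N$. So is the massive gas when its dimensionless volume is at most $140^{3/2}$, and $140$ cannot be replaced by $141$. For all large $N$, a non-degenerate critical point separates the stable isotherms from the unstable ones. Its temperature diverges as $N^{1/3}$, while its total volume converges to $141^{3/2}$. We also obtain two correction terms and the limiting shape of the spinodal curve.

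## 1 Introduction

A fluid with canonical partition function $Z_N(T,V)$ is mechanically stable where
$$\phi:=-\frac{V^2}{N}\,\partial_V^2\ln Z_N=-\frac{V^2}{NT}\,\partial_VP \tag{1}$$
is positive. The zeros of $\phi$ form the spinodal curve. On it the specific heat under constant pressure diverges, even at finite $N$. A spinodal point with $\partial_V^2P=0$ is a critical point.

Park and Kim found numerically that the non-relativistic ideal Bose gas in a Dirichlet cube has a spinodal curve for $N\ge7616$ [1]. For the relativistic gas they computed a critical point up to $N=10^5$, and they saw no instability of the ultra-relativistic gas up to $N=10^6$ [2]. They left open whether the critical point converges, and whether the ultra-relativistic gas has a critical particle number of its own.

Later work derived approximate large-$N$ spinodal curves in the grand canonical ensemble, in three [3] and two [4] dimensions. It treats the non-relativistic gas, whose scale invariance precludes an isolated critical point. To our knowledge, both questions of [2] have remained open.

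We use the units of [2]: temperature is measured in $mc^2/k_B$ and the side $L=V^{1/3}$ in $\pi\hbar/(mc)$. The Boltzmann factor of the state $n\in\{1,2,\dots\}^3$ is $e^{-s\omega_n}$, where
$$s=\frac1{TL},\qquad \omega_n=\sqrt{M^2+|n|^2},\qquad \omega_0=\sqrt{M^2+3}.\tag{2}$$
The massive gas has $M=L$ and the ultra-relativistic gas has $M=0$. The index $0$ denotes the ground state.

**Theorem 1.** *For all $N$ and $T$, the massive gas has $\phi>0$ whenever $V\le140^{3/2}$. The ultra-relativistic gas has $\phi>0$ for all $N$, $T$ and $V$.*

For the second result, set
$$\delta=\Big(\frac{\pi\zeta(3)}N\Big)^{1/3},\qquad r=\frac{\zeta(2)}{\zeta(3)},\qquad \chi=\Big(\frac{5r\ln N}{3N}\Big)^{1/2}.$$

**Theorem 2.** *For all sufficiently large $N$, the massive gas has a temperature $T_c$ with the following properties.*

*(a) Every isotherm with $T>T_c$ has $\phi>0$ throughout. Every isotherm with $0<T<T_c$ contains states with $\phi<0$. At $T=T_c$, $\phi$ vanishes at exactly one volume $V_c$, where*
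$$\partial_VP=\partial_V^2P=0,\qquad\partial_V^3P<0,\qquad\partial_TP>0 .$$

*(b) As $N\to\infty$, $P_c/T_c^4\to\pi^5/90$ and*
$$V_c^{2/3}=141-\Big(156-\frac{288}\pi\Big)r\delta+239\,\chi+o(\chi),\tag{3}$$
$$T_c=\frac1{\sqrt{141}\,\delta}\Big[1-\Big(\frac{601}{188}+\frac{48}{47\pi}\Big)r\delta-\frac{111}{94}\,\chi+o(\chi)\Big].\tag{4}$$

*(c) Fix $L_0>\sqrt{141}$ and let $T=1/(\delta L_0)$. For large $N$ the unstable states form one interval $L_-<L<L_+$. At both ends $\partial_V^2P\neq0$ and $\partial_TP>0$. As $N\to\infty$, $L_+\to L_0$, and $L_-$ tends to the unique root in $(\sqrt{141},L_0)$ of*
$$\Big(\frac{L_0}L\Big)^3=\frac{\omega_0^3-2\omega_0^2-6}{10\,\omega_0^2-6},\qquad\omega_0=\sqrt{L^2+3}.\tag{5}$$

Several ingredients are known. We use the cycle expansion reviewed in [2], the log-concavity of $Z_N$ in $N$ [5,6], and the expression of $Z_N$ through the distribution of the non-condensed particles (see [7]). The surface correction to the density of states already enters [3,8]. The new steps are a reduction of stability to a one-particle inequality, a nearly sharp proof of that inequality, and the control of volume derivatives through the condensation threshold.

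Section 2 gives two exact formulae for $\phi$. Section 3 proves the theorems, and Section 4 summarizes and comments. Below, $c$ and $C$ are positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

## 2 General analysis

### 2.1 The canonical partition function: two exact formulae

Define $a_n$ and $b_n$ by
$$V\partial_V(s\omega_n)=-sa_n/3,\qquad V^2\partial_V^2(s\omega_n)=sb_n/9,$$
and suppose that $a_n\ge a_0$. In terms of the occupation numbers $N_n$,
$$\frac{9N\phi}s=\mathbb E\sum_nb_nN_n-s\operatorname{Var}\sum_n(a_n-a_0)N_n .$$
Introduce the one-particle functions
$$\lambda(t)=\sum_ne^{-t\omega_n},\qquad d(t)=\frac1{\lambda(t)}\sum_n(a_n-a_0)e^{-t\omega_n},$$
$$G(t)=\sum_n\big[b_n-t(a_n-a_0)^2\big]e^{-t\omega_n}.$$
Put $\lambda_j=\lambda(js)$, $d_j=d(js)$ and $w_j=Z_{N-j}/Z_N$, with $w_j=0$ for $j>N$.

• *Cycle formula.* We have $\sum_NZ_Nx^N=\exp\sum_jx^j\lambda_j/j$. Multiply each Boltzmann factor by $e^{\xi(a_n-a_0)}$ and differentiate at $\xi=0$. The mean of $\sum(a_n-a_0)N_n$ is $\sum_jw_j\lambda_jd_j$, and its second moment is
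$$\sum_jjw_j\sum_n(a_n-a_0)^2e^{-js\omega_n}+\sum_{j,l}w_{j+l}\lambda_jd_j\lambda_ld_l .$$
The mean of $\sum b_nN_n$ is computed in the same way. Hence
$$\frac{9N\phi}s=\sum_jw_jG(js)+s\sum_{j,l}\Pi_{jl}d_jd_l,\qquad\Pi_{jl}=\lambda_j\lambda_l(w_jw_l-w_{j+l}).\tag{6}$$

For any ideal Bose gas, $Z_mZ_{n+1}\le Z_{m+1}Z_n$ when $m<n$ [5,6]. It follows that $\Pi_{jl}\ge0$. Therefore *if $G(t)>0$ for all $t>0$, the gas is stable for every $N$ and $T$.*

The recurrence $\sum_jw_j\lambda_j=N$, applied at $N$ and at $N-j$, also gives
$$\sum_l\Pi_{jl}=m_j:=jw_j\lambda_j,\qquad\text{so that}\qquad\Pi_{11}\ge m_1-\sum_{j\ge2}m_j.\tag{7}$$

• *Condensate formula.* Let $\varepsilon_n=s(\omega_n-\omega_0)$, and let a prime on a sum omit the ground state. Define $\tilde\lambda_j=\sum'e^{-j\varepsilon_n}$ and $\ln\Xi=\sum_j\tilde\lambda_j/j$.

Let $X$ be the sum of independent geometric variables with ratios $e^{-\varepsilon_n}$, $n\ne0$. Its mean and variance are $N_*=\sum_j\tilde\lambda_j$ and $\sigma^2=\sum_jj\tilde\lambda_j$. With $F(N)=\operatorname{Prob}(X\le N)$, we have $Z_N=e^{-Ns\omega_0}\,\Xi\,F(N)$. Differentiating twice,
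$$\frac{9N\phi}s=b_0(N-N_*)+\sum_j\big[e^{js\omega_0}G(js)-b_0\big]-\frac9sV^2\partial_V^2\ln F.\tag{8}$$

We shall also use
$$q_j:=w_je^{-js\omega_0}=F(N-j)/F(N),\qquad m_j=jq_j(1+\tilde\lambda_j).$$
By log-concavity, $q_j\le q_1^j\le1$, and $q_1$ is non-decreasing in $N$.

### 2.2 Critical and noncritical exponents

We recall an argument of [2]. Suppose that at a spinodal point $(T_1,V_1)$ we have $\partial_TP\ne0$, and that the first non-vanishing volume derivative of $P$ has order $k+1$. Along the isobar, $T-T_1\propto(V-V_1)^{k+1}$ and $\partial_VP\propto(V-V_1)^k$. Hence $C_P$ diverges as $|T-T_1|^{-k/(k+1)}$.

Theorem 2 verifies these hypotheses. It thus proves the exponent $2/3$ at the critical point and the exponent $1/2$ at $L_\pm$.

## 3 Ideal relativistic neutral Bose gas

Write $k=|n|$. For both gases in (2),
$$a=\frac{k^2}\omega,\qquad b=\frac{5k^2}\omega-\frac{k^4}{\omega^3},\qquad1\le\frac{da}{d\omega}\le2 .$$

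### 3.1 Algebraic analysis: stability for every $N$

We show that $G(t)>0$ for all $t>0$ when $0\le M^2\le140$. By (6), this proves Theorem 1.

• *Reduction to a theta function.* We use
$$e^{-t\omega}=\int_0^\infty e^{-u\omega^2}d\mu_t(u),\qquad d\mu_t=t(4\pi u^3)^{-1/2}e^{-t^2/4u}du .$$
Let $\langle\cdot\rangle$ be the average over $(n,u)$ with weight $e^{-u\omega_n^2}d\mu_t/\lambda(t)$. Set
$$\tau=t/\omega_0,\qquad v=2u,\qquad\eta=\sqrt{u/\pi}.$$
Given $n$, the means of $v$, $v^2$ and $1/u$ are, respectively,
$$\frac t\omega,\qquad\frac{t^2}{\omega^2}+\frac t{\omega^3},\qquad\frac{2(t\omega+1)}{t^2}.\tag{9}$$
Given $u$, the three components of $n$ are independent. Let $\ell(u)$ and $\nu(u)$ be the mean and variance of $vn_1^2$, and define
$$g=\ell-v,\qquad R=3\ell^2-5\ell+\nu,\qquad S=3g^2-5g+\nu,\qquad Y=2\eta\sum_{m\ge1}e^{-um^2}.$$
The marginal weight of $u$ is $Y^3\eta^{-3}e^{-uM^2}d\mu_t/(8\lambda)$. Writing a prime for $d/d\eta$, we have $\eta\ell'=2\ell-\nu$ and
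$$\ell=1-\frac{\eta Y'}Y,\qquad R=2\ell(\ell-1)+\frac{\eta^2Y''}Y=S+6\ell v-3v^2-5v .$$

By (9), $tb-t^2a^2$ is the conditional mean of $5vk^2-v^2k^4$. Moreover $t\langle a\rangle=3\langle\ell\rangle$ and $ta_0=3\tau$. Hence
$$tG/\lambda=3\langle6\tau\ell-3\tau^2-R\rangle.\tag{10}$$
Alternatively, $0\le a-a_0\le(k^2-3)/\omega$ and (9) give
$$tG/\lambda\ge\big\langle5vk^2-v^2(k^2-3)^2-t(6k^2-9)/\omega^3\big\rangle\ge9\langle v\rangle-3\langle S\rangle,\tag{11}$$
where the last step uses $6k^2-9\le6\omega^2$.

**Lemma 1.** *For all $u>0$,*
$$Y\le1,\qquad\ell\ge1,\qquad g\le\tfrac{17}{16},\qquad Y^3\ell\ge1-2\eta,\qquad Y^3R\le2\eta,\qquad S\le2\eta .$$

*Proof.* Comparing the sum with an integral gives $Y\le1$.

Suppose first that $\eta\le1/2$. Poisson summation gives $Y=1-\eta+E$, where $E=2\sum_{m\ge1}e^{-xm^2}$ and $x=\pi/\eta^2\ge4\pi$. We have
$$0\le E''\le\frac8\pi\sum_mx^3m^4e^{-xm^2}<\frac1{50}.$$
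Thus $0\le E'\le\eta/50$, and both $E$ and $\eta E'-E$ lie in $[0,\eta^2/100]$. It follows that
$$0\le\ell-1\le\eta/Y,\qquad1-\eta^2/100\le Y\ell\le1 .$$
These give $Y^3\ell\ge1-2\eta$ and $Y^3R\le2\eta Y+\eta^2/50\le2\eta$.

Put $y=1/(1-\eta)\in[1,2]$. Then $y-0.015\le\ell\le y$ and $R\le2\eta y^2+\eta^2/25$. Consequently $g\le1+\eta-4\eta^2\le17/16$, and
$$\frac{S-2\eta}{\eta^2}\le2y(y+1)+\frac1{25}-12\pi(y-0.015)+12\pi^2\eta^2+10\pi .$$
Insert $2y(y+1)\le8y-4$ and $\eta^2\le(y-1)/4$. The right side is then at most
$$(8-12\pi+3\pi^2)\,y+(10\pi-3\pi^2-3),$$
and both brackets are negative.

Suppose now that $\eta\ge1/2$. Then $\ell\ge v\ge\pi/2$, and the bound on $Y^3\ell$ is trivial. Put $x_m=u(m^2-1)\ge\pi(m^2-1)/4$. The probability that $n_1=m$ is at most $e^{-x_m}$, so $g\le\sum_{m\ge2}2x_me^{-x_m}<1/2$. Therefore
$$S\le(\nu+g^2)-4g\le\sum_{m\ge2}(4x_m^2-8x_m)e^{-x_m}<0.64+0.21+0.01<2\eta .$$
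The three numbers bound the terms $m=2$, $m=3$ and $m\ge4$. Finally,
$$R=S+(6g-5)v+3v^2\le3v^2-v,\qquad Y\le2.2\,\eta e^{-u}.$$
Hence $Y^3R/(2\eta)\le3.4\,(6u^3-u^2)e^{-3u}$. The maximum of $(6u^3-u^2)e^{-3u}$ is attained at $u=(21+\sqrt{297})/36$ and is below $0.26$. ∎

• *The range $\tau\ge1/3$.* Since $\omega^2=\omega_0^2+k^2-3$, (9) gives
$$t^2=\langle(t/\omega)^2\omega^2\rangle\le\omega_0^2\tau\langle v\rangle+3\langle vg\rangle .$$
With $\omega_0^2\ge3$ and Lemma 1,
$$\langle v\rangle\ge\frac{\tau^2}{\tau+17/16}\ge\frac{16}{201}>\frac2{9\pi}.$$
Also $\langle S\rangle\le2\langle\eta\rangle\le2\sqrt{\langle v\rangle/2\pi}$. Thus (11) gives $G>0$, whatever the value of $M$.

• *The range $\tau\le1/3$.* Put $x=Mt$ and $I_i=\int\eta^{-i}e^{-uM^2}d\mu_t$. This is the integral of $e^{-t\omega}$ over $\mathbb R^i$, so
$$I_3=\frac{4\pi x^2K_2(x)}{t^3},\qquad I_2=\frac{2\pi(1+x)e^{-x}}{t^2},\qquad I_1=\frac{2xK_1(x)}t,\qquad I_0=e^{-x}.$$
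Write $I_2/I_3=t/(4J)$, with $J=x^2K_2(x)e^x/(2+2x)$. We claim that
$$J^2\ge1+f(x),\qquad f(x)=\frac{x^2}{2+3x}.\tag{12}$$

The operator $\mathcal L=\partial_x^2-3x^{-1}\partial_x-1$ annihilates $x^2K_2(x)$. For $Q=4+8x+6x^2+\frac43x^3$, direct calculation gives
$$\mathcal L\big(e^{-x}\sqrt Q\big)=\tfrac43x^2(1+x)(3+x)e^{-x}Q^{-3/2}>0 .$$
The difference $e^{-x}\sqrt Q-x^2K_2$ vanishes at $0$ and at $\infty$. It cannot have a positive maximum, since $\mathcal L$ of it would be negative there. Hence
$$J^2\ge\frac Q{4(1+x)^2}=1+\frac{x^2(3+2x)}{6(1+x)^2}\ge1+f(x).$$

By (10) and Lemma 1,
$$8tG/3\ge(6\tau-3\tau^2)I_3-(2+12\tau)I_2 .$$
Since $x\ge M^2\tau$ and $f$ is increasing, it suffices to prove
$$\frac{M^2+3}{144}\Big(\frac{1+6\tau}{1-\tau/2}\Big)^2<1+f(M^2\tau).\tag{13}$$
The function $f$ is convex, so we may replace it by its tangent at $140\tau$. Both sides are then affine in $M^2$, and only the endpoints need checking.

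At $M^2=0$ the left side is at most $0.27$. The right side exceeds $7/9$, because $f-xf'=-2x^2/(2+3x)^2$.

At $M^2=140$, the squared fraction is at most $1+13\tau+69\tau^2$. It is therefore enough that
$$13\tau+69\tau^2-\tfrac1{144}<\frac{9800\tau^2}{1+210\tau},\qquad\text{that is,}\qquad\tfrac1{144}-\tfrac{277}{24}\tau+7001\tau^2-14490\tau^3>0 .$$
For $\tau\le1/10$ the last two terms total at least $5552\tau^2$, and $(277/24)^2<4\cdot5552/144$. For $1/10\le\tau\le1/3$ they total at least $2171\tau^2>\frac{277}{24}\tau$. This proves Theorem 1. ∎

• *Two bounds valid for all $M$ and $t$.* Since $\ell\ge1$, $Y$ is decreasing. Chebyshev's integral inequality then gives $\langle\eta\rangle\le I_2/I_3\le t/4$. Together with (11) and $t\langle a\rangle=3\langle\ell\rangle$, this yields
$$G(t)\ge-\tfrac32\lambda(t),\qquad d(t)\ge\frac3t-\sqrt3.\tag{14}$$

### 3.2 Asymptotic analysis: the critical point

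From now on $M=L$. Fix $L_{\max}>12$, write $T=1/(\delta L_0)$, and assume $L_0\le L_{\max}$. Lower temperatures are treated in Section 3.3. Define
$$\rho=(L_0/L)^3=\frac{Ns^3}{\pi\zeta(3)}.$$
By Theorem 1 we may assume $L\ge10$. Then $s\to0$ uniformly as $N\to\infty$.

By (6), (7) and (14), $9N\phi/s\ge-\frac32N+s\Pi_{11}(3/s-\sqrt3)^2$. So for large $N$,
$$m_1-\sum_{j\ge2}m_j\ge cN\quad\Longrightarrow\quad\phi>0.\tag{15}$$

• *Dilute states, $L\ge2L_0$.* Here $Ns^3<1/2$, while $1+\tilde\lambda_1\ge\sum_ne^{-s|n|}\ge3/s^3$. Since $m_1\le N$, we obtain $q_1\le1/6$. Then $m_j\le j6^{1-j}m_1$ and $N=\sum_jm_j/j\le6m_1/5$. As $\sum_{j\ge2}j6^{1-j}=0.44$, (15) applies.

It remains to consider $10\le L\le2L_0$. In this region $L$ is bounded and $s\asymp\delta$.

• *Expansions.* The proof of Lemma 1 shows that, for all $\eta>0$,
$$Y^3=1-3\eta+O(\eta^2),\qquad Y^3\ell=1-2\eta+O(\eta^2),\qquad Y^3R=2\eta-2\eta^2+O(\eta^3).$$
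For $t\le1$ we have $I_3=8\pi/t^3+O(1/t)$, $I_2=2\pi/t^2+O(1)$ and $I_1=2/t+O(1)$. Using (10),
$$e^{t\omega_0}\lambda=\frac\pi{t^3}+\frac{\pi(\omega_0-3/4)}{t^2}+O(1/t),\qquad e^{t\omega_0}G=\frac A{t^3}+\frac B{t^2}+O(1/t),$$
$$A=\frac{3\pi}2\Big(\frac{12}{\omega_0}-1\Big),\qquad B=A\omega_0+\frac32-\frac{9\pi}{\omega_0}-\frac{9\pi}{\omega_0^2}.$$
For $t\ge1$ these two functions converge exponentially to $1$ and $b_0$. Summing over $j$ gives
$$(\ln\Xi,\;N_*,\;\sigma^2)=\pi s^{-3}\big(\zeta(4),\zeta(3),\zeta(2)\big)+O\big(s^{-2}\ln(1/s)\big).\tag{16}$$

Set $z=(N-N_*)/\sigma$ and
$$W=\frac{9s^2N\phi}{\pi\zeta(3)}=W_0+W_1,$$
where $W_1$ is the contribution of $\ln F$ in (8). The same summation gives
$$\rho=1+\big(\omega_0-\tfrac34\big)rs+\frac{\sigma zs^3}{\pi\zeta(3)}+O\big(s^2\ln(1/s)\big),\tag{17}$$
$$W_0=b_0\frac{\sigma zs^3}{\pi\zeta(3)}+\frac{A+Brs}\pi+O\big(s^2\ln(1/s)\big).\tag{18}$$
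In particular,
$$W_0=h+O(s),\qquad h:=b_0(\rho-1)+\frac{18}{\omega_0}-\frac32.\tag{19}$$

We need to differentiate these expansions. Let $D=V\partial_V$ and $\tilde D=T\partial_T-3D$; note that $\tilde Ds=\tilde D\rho=0$. Let $\partial$ be any product of these two operators. Since $\varepsilon_n\asymp s|n|$ and $\partial\varepsilon_n=O(s|n|)$, there is $\gamma>0$ with
$$|\partial\tilde\lambda_j|\le C(js)^{-3}e^{-2\gamma js}.\tag{20}$$
Thus every derivative of the quantities in (16) is $O(s^{-3})$, and every derivative of $W_0$ is $O(1/s)$.

All these estimates hold on a slightly larger region in $(\ln T,\ln V)$. There we apply the Landau–Kolmogorov inequality
$$\|f^{(i)}\|\le C\|f\|^{1-i/k}\big(\|f\|+\|f^{(k)}\|\big)^{i/k}$$
to the remainders, with $k$ large. It shows that (16) may be differentiated with error $o(s^{-3})$, and (19) with error $o(1)$. In particular, $DN_*=N_*(1+o(1))$ and $\tilde DN_*=o(N_*)$.

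• *The condensation threshold.* Let $\Phi$ be the standard normal distribution function, and put
$$\Lambda=N_*/\sigma\asymp s^{-3/2},\qquad z_2=4\sqrt{\ln(1/s)},\qquad y_0=\min\big(\max(z,1),z_2\big).$$

**Lemma 2.** *Uniformly for $-7\le z\le z_2$,*
$$D^k(1-F)=\Lambda^k\Big[(-\partial_z)^k(1-\Phi)+o\big(y_0^{k-1}\Phi'(z)\big)\Big]\qquad(0\le k\le4),$$
$$\tilde DD^k(1-F)=o\big(\Lambda^{k+1}y_0^k\Phi'(z)\big)\qquad(0\le k\le2).$$
*For $z\ge z_2$, all the left-hand sides are $O(s)$.*

*Proof.* Let $\psi(w)=\ln\mathbb Ee^{wX}=\sum_j(e^{jw}-1)\tilde\lambda_j/j$. For $0\le\operatorname{Re}w\le\gamma s$, (20) gives
$$\psi=N_*w+\tfrac12\sigma^2w^2+O\big(|w|^3s^{-3}\ln(1/s)\big),$$
$$\partial\psi=w\,\partial N_*+O(|w|^2s^{-3}),\qquad\partial\psi=O(|w|s^{-3}).$$
Keeping only the term $j=1$ in the difference also gives
$$\operatorname{Re}\psi(w)\le\psi(\operatorname{Re}w)-\tilde\lambda_1(1-\cos\operatorname{Im}w).$$
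By Cauchy's formula,
$$1-F=\frac1{2\pi i}\int\frac{e^{\psi(w)-Nw}}{e^w-1}\,dw,\qquad w=\frac y\sigma,\quad y=y_0+i\xi,\quad|\xi|\le\pi\sigma .$$
Differentiate with the contour held fixed. After $k$ derivatives, the integrand with respect to $d\xi$ is bounded by
$$C\Lambda^k|y|^{k-1}e^{y_0^2/2-zy_0-c\xi^2}.$$
This proves the claim for $z\ge z_2$, because $e^{-z_2^2/2}=s^8$. For $z\le z_2$ it shows that the range $|\xi|>\ln(1/s)$ is negligible.

On the remaining range, $D\psi=\Lambda y(1+o(1))$ and $\tilde D\psi=o(\Lambda|y|)$. Terms containing higher derivatives of $\psi$ have fewer powers of $\Lambda$. The integrand for $D^k$ is therefore $\Lambda^ky^{k-1}e^{y^2/2-zy}(1+o(1))$, and a further $\tilde D$ contributes a factor $o(\Lambda|y|)$. Finally,
$$\frac1{2\pi}\int y^{k-1}e^{y^2/2-zy}\,d\xi=(-\partial_z)^k(1-\Phi).\qquad∎$$

• *Normal states, $z\le-6$.* Put $N'=\lfloor N_*-6\sigma\rfloor$ and $l=\lfloor6\sigma\rfloor$. By log-concavity and Lemma 2,
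$$q_1^{\,l}\le\frac{F(N')}{F(N'+l)}\longrightarrow2\Phi(-6)<e^{-19}.$$
Hence $q_1\le e^{-3/\sigma}$ for large $N$. It follows that
$$m_1-\sum_{j\ge2}m_j\ge q_1\Big[2\tilde\lambda_1-\sigma^2-\frac1{(1-q_1)^2}\Big]\ge\frac{\pi q_1}{s^3}\Big[2-\frac{10}9\zeta(2)-o(1)\Big].$$
The last bracket is positive, and $N=\sum_jq_j(1+\tilde\lambda_j)\le Cq_1s^{-3}$. So (15) gives $\phi>0$.

• *States with $-6\le z\le z_1$, for any fixed $z_1$.* Lemma 2 gives
$$-V^2\partial_V^2\ln F=\Lambda^2\big[-(\ln\Phi)''(z)+o(1)\big],\qquad(\ln\Phi)''<0 .$$
Thus $W_1\asymp1/s$, whereas $W_0=O(1)$. Again $\phi>0$.

• *Condensed states, $z\ge z_1$.* Choose $z_1$ large. By Lemma 2, for $z_1\le z\le z_2$,
$$D^iW_1\asymp s^{-1}(\Lambda z)^i\,z\,\Phi'(z)\quad(i=0,1,2),\qquad\tilde DW_1=o(DW_1).\tag{21}$$
For $z\ge z_2$ these quantities are $O(s^3)$.

If $L_0\le11$, no state with $L\ge\sqrt{140}$ has $z\ge z_1$, so the whole isotherm is stable. Let $11\le L_0\le L_{\max}$. Since $Dz<0$ for $z\ge-6$, the condensed states of an isotherm form an interval from $L=10$ to $z=z_1$. On this interval $\rho\ge1$. As $b_0=15/\omega_0-9/\omega_0^3$ decreases with $L$,
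$$-DW_0=b_0\rho-(\rho-1)Db_0+\frac{6L^2}{\omega_0^3}+o(1)\asymp1,\qquad D^2W_0=O(1).\tag{22}$$

Hence $DW<0$ at $L=10$, and $DW>0$ at $z=z_1$. At any zero of $DW$ we have $DW_1\asymp1$, that is, $z^2\Phi'(z)\asymp s^{5/2}$. By (17) and (21), at such a point
$$z^2=(5+o(1))\ln(1/s),\qquad W_1\asymp\frac1{\Lambda z},\qquad D^2W\asymp\Lambda z,\qquad\rho=1+O(s).\tag{23}$$
Every stationary point is thus a non-degenerate minimum. So there is exactly one, and it depends smoothly on $T$.

Call the minimum value $W_{\min}(T)$. From (19), (21) and (23),
$$W_{\min}=\frac{18}{\sqrt{L_0^2+3}}-\frac32+O(s),\qquad T\frac{dW_{\min}}{dT}=\tilde DW=\frac{18L^2}{\omega_0^3}+o(1)>0 .$$
The first expression is positive at $L_0=11$ and negative at $L_0=L_{\max}$. Therefore $W_{\min}$ has a unique zero $T_c$, and there $L\to\sqrt{141}$.

Above $T_c$ all states are stable. At $T_c$ there is a single point with $W=DW=0$, and $D^2W>0$ at that point. Below $T_c$, $W$ has exactly two zeros, both simple, because it is positive at both ends of the interval.

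At any of these zeros, $W_1=-W_0=O(1)$. By Lemma 2, $D\ln F$ and $T\partial_TD\ln F$ are then $O(s^{-2})$. Inserting (16) into $P=(T/V)D\ln Z_N$ gives
$$P=\pi\zeta(4)T^4(1+o(1)),\qquad\partial_TP=4\pi\zeta(4)T^3(1+o(1))>0 .$$
This proves (a) for $L_0\le L_{\max}$, as well as the limit of $P_c/T_c^4$.

• *Location of the critical point.* By (16) and (23), $\sigma zs^3/(\pi\zeta(3))=\chi+o(\chi)$ and $W_1=o(\chi)$. Setting $W=0$ in (18) first gives $\omega_0-12=O(\delta)$. Up to errors that contribute $o(\chi)$, we may then substitute
$$s=\delta,\qquad\frac A\pi=-\frac{\omega_0-12}8,\qquad B=\frac32-\frac{13\pi}{16},\qquad b_0=\frac{239}{192}.$$
Equations (18) and (17) become
$$\omega_0=12-\Big(\frac{13}2-\frac{12}\pi\Big)r\delta+\frac{239}{24}\chi+o(\chi),\qquad\rho=1+\frac{45}4r\delta+\chi+o(\chi).$$
Since $L^2=\omega_0^2-3$ and $T=1/(\delta\rho^{1/3}L)$, we obtain (3) and (4).

• *Limiting spinodal curve.* Take $L_{\max}\ge L_0>\sqrt{141}$. The zero $L_+$ lies between the minimum and $z=z_1$, so $\rho\to1$ there by (17). At $L_-$, $z$ exceeds its value at the minimum, so $W_1=o(1)$ and $h\to0$.

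By (22), $h$ is strictly decreasing along the isotherm for $\rho\ge1$. It is positive at $L=\sqrt{141}$ and negative at $L=L_0$. The equation $h=0$ is (5). This proves (c).

### 3.3 Lower temperatures

To finish (a), we find an unstable state on every isotherm with $T\le1/(\delta L_{\max})$. We take $L_{\max}$ to be a large absolute constant. The constants $c$ and $C$ below do not depend on it.

• *Choice of the volume.* Put $p=1/s+\sqrt{L/s}=L(T+\sqrt T)$. We have $\varepsilon_n\asymp sk^2/(L+k)$ and $sp^2\asymp L+p$. Hence $c(k/p)^2\le\varepsilon_n\le C$ for $k\le p$, and $\varepsilon_n\ge ck/p$ for $k\ge p$. Therefore
$$\sum{}'\frac{1+\varepsilon_n}{e^{\varepsilon_n/2}-1}\le Cp^3,\qquad\text{and}\qquad\tilde\lambda_1\ge cp^3\ \text{ for large }p.\tag{24}$$
Choose $L$ so that $\sum'(e^{\varepsilon_n/2}-1)^{-1}=N/2$. Then $p^3\asymp N$. For large $N$ it follows that $L\ge cL_{\max}$ and $L\sqrt T\ge\min(L,p/2)$.

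Since $N_*\le N/2$, Markov's inequality gives $F(N-1)\ge1/2$. Thus $q_1\ge1/2$ and $w_1\lambda_1\ge cN$.

• *The first term of (6).* We have $\langle v\rangle\le\tau$ and $\langle\ell\rangle\le17/16+\tau$. Also $R\ge\eta-C\eta^2$, because $R=2\eta+O(\eta^2)$ for small $\eta$ and $R\ge-25/12$ always. For $\tau\le1$, (10) therefore gives
$$G/\lambda\le C/\omega_0-3\langle\eta\rangle/t .$$
For $\tau\ge1$ we have simply $G/\lambda\le5\langle a\rangle\le C/\omega_0$.

At $t=s$ we have $\tau\le1/(L^2T)\le1$. Jensen's inequality, (9) and $\omega\le L+a$ give
$$\langle\eta\rangle\ge\langle\pi/u\rangle^{-1/2}\ge\frac s{\sqrt{2\pi(1/T+8)}}.$$
Keep this negative contribution for $j=1$ only. For large $L_{\max}$ and $N$,
$$\sum_jw_jG(js)\le\frac N{\omega_0}\Big[C-c\min\big(L,L\sqrt T\big)\Big]\le-\frac N{\omega_0}.$$

• *The second term of (6).* Let $\kappa=\frac12\min_{n\ne0}\varepsilon_n$, so that $\kappa\asymp s/L\ge p^{-2}$. Our choice of $L$ gives $\ln\mathbb Ee^{\kappa X}\le\kappa N/2$. Hence
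$$q_jq_l-q_{j+l}\le1-q_{j+l}\le2\operatorname{Prob}(X>N-j-l)\le2e^{\kappa(j+l)-\kappa N/2}.$$
Using $a_n-a_0\le2\varepsilon_n/s$ and (24),
$$s\sum_{j,l}\Pi_{jl}d_jd_l\le2se^{-\kappa N/2}\Big(\sum{}'\frac{a_n-a_0}{e^{\varepsilon_n/2}-1}\Big)^2\le\frac{CN^2}s\,e^{-cN^{1/3}}.$$
This is $o(N/\omega_0)$, because $\omega_0/s\le Cp^2\le CN^{2/3}$. Hence $\phi<0$, and Theorem 2 is proved. ∎

## 4 Summary and comments

Both questions of [2] have negative answers.

* The critical point does not converge in the $(P,T)$ plane: $T_c\simeq0.0541\,N^{1/3}$ and $P_c\simeq\pi^5T_c^4/90$. What converges is the size of the critical box. Its side tends to $\sqrt{141}/2\simeq5.94$ Compton wavelengths $2\pi\hbar/(mc)$.
* The ultra-relativistic gas has no critical particle number. It is stable for every $N$.

The number $141$ comes from (19). At the condensation threshold, the destabilizing surface term $-3/2$ competes with the term $18/\omega_0$, which arises from the volume dependence of the ground-state energy. They balance at $\omega_0=12$. For massless particles $\omega_0=\sqrt3$, and the stabilizing term wins.

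The leading correction in (3) is negative, so $V_c$ eventually approaches its limit from below. Together with Theorem 1, this places the infimum of all unstable volumes, over all $N$ and $T$, in $[140^{3/2},141^{3/2})$.

Ref. [2] observed that $T_c(V_c/N)^{1/3}$ and $T_cP_c^{-1/4}$ tend to stay constant along the path of the critical point. Their limits are $(\pi\zeta(3))^{-1/3}\simeq0.642$ and $(90/\pi^5)^{1/4}\simeq0.736$. The table in [2] gives $V_c\simeq3.1\times10^4$ for $N=10^4$ and $V_c\simeq2.5\times10^3$ for $N=10^5$, to be compared with $141^{3/2}\simeq1674$. Those points have $T_c<2$, whereas (3) and (4) require $T_c\gg1$, so they do not yet test the correction terms.

Theorem 2 gives no explicit lower bound on $N$, so the onset value $7616$ remains a numerical finding. For $T\ll N^{1/3}$ we have proved that unstable states exist, but not that they form a single interval. As in [2], antiparticles are not included.
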